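\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\lo}{\underline{m}}
\newcommand{\hi}{\overline{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Limits of Imperfect Discernment in Competitive Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consumers in a competitive market infer hidden charges from prices, using $K$ subjective causal models that are unbiased on average. I characterize all interior equilibrium outcomes, for a general supply side and every bound on the models' depth. When depth is unrestricted, two families of inequalities between the distributions of prices and hidden charges exhaust the theory's predictions. I then find the exact limit on excess price volatility, and the exact point at which this limit ceases to exist. In the market of Antler and Spiegler (2024), eight coarse models can multiply the standard deviation of prices by at most $22.4$, whereas nine can multiply it by any factor. Beyond this threshold, overpricing is also unbounded relative to the volatility of fundamentals.
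\end{abstract}

\section{Introduction}

Rational expectations place tight limits on a competitive price. Because the price embodies a correct forecast, it is right on average, and it cannot fluctuate more than the fundamentals it forecasts (LeRoy and Porter (1981), Shiller (1981)). When forecasts come from wrong models, it is not clear that any limit survives. A theory of markets with misspecified beliefs should tell us which outcomes it rules out, and how far from the rational benchmark the remaining ones can be.

Antler and Spiegler (2024, henceforth AS) offer a natural setting for these questions. Firms observe a state that determines their scope for hidden add-on charges. Consumers see only the headline price, and interpret it through subjective causal models fitted to long-run data. No model is biased on average, but in each state the most optimistic model sets the price. AS show that when firm types are uniformly distributed, equilibrium solves a Bellman equation. They use it to sign the effect of cognitive diversity and to bound the mean and range of the two price components. Their analysis does not identify the set of possible outcomes, or say how the size of the distortion depends on the number and complexity of consumers' models.

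This paper answers both questions. I fix the number $K$ of models and their \textit{depth} $d$, which counts the inferential steps between price and add-on. Coarse beliefs have depth one. I place no restriction on the variables that the models employ.

The first group of results characterizes the outcomes of this class of markets, for any supply side that satisfies a mild regularity condition. For every $K$ and $d$, they are described by a system of linear constraints. When depth is unrestricted, the system reduces to a comparison of two marginal distributions. Let $v$ be consumers' valuation. For every $t$, the average of the highest $t$-fraction of prices is at most $v$ minus the average of the lowest $t/K$-fraction of add-ons. The average of the lowest $t$-fraction of prices is at least $v$ minus the average of the highest $t$-fraction of add-ons. \textit{Nothing else is implied.} Behind this result is a representation of beliefs: Every strictly positive transition matrix that preserves the prior is generated by some causal chain.

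The second group of results concerns fluctuations. Suppose that a unit increase in price lowers the mean add-on by $\delta$, by attracting less exploitative firms. (In AS, $\delta=\frac12$.) Define
\begin{equation}
\Lambda=\sqrt{K}\,\cos^{d+1}\!\left(\frac{\arccos (1/\sqrt{K})}{d+1}\right)
\label{cos}
\end{equation}
If $\delta\Lambda<1$, the standard deviation of prices is at most $(1-\delta)\Lambda/(1-\delta\Lambda)$ times its rational-expectations level, and this factor cannot be improved. If $\delta\Lambda\geq1$, there is no bound at all, and the average price can exceed its rational level by any number of standard deviations. In the AS market, the threshold is reached with nine coarse models, or with four models of unrestricted depth.

I obtain the analogous result for every moment of order $p>1$. It implies an exact exponent for the effect of rare events. With nine coarse models, an event of probability $\eta$ can move the average price by an amount of order $\sqrt{\eta}$, compared with $\eta$ under rational expectations. The volatility bound extends to arbitrary populations, to nonlinear supply, and to asset markets with resale.

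\section{The Model}

I follow AS, with a more general supply side. A product is sold at a headline price $\phi$, and its buyer later pays a hidden add-on.\bigskip

\noindent\textit{Supply}

\noindent A state $\theta=(\theta_1,\dots,\theta_n)$ is drawn from a distribution $\mu$ with finite support $\Theta$, which need not be a product set. The state affects firms through a real number $s(\theta)$, the \textit{fundamental}. Firms supply the quantity $Q(s,\phi)$, and the mean add-on among active firms is $g(s,\phi)$. Let $D\subset\mathbb{R}^2$ be an open set on which $0<Q<1$. I assume only that $Q$ and $g$ are continuous on $D$, and that at each price they are one-to-one in $s$. Mutually beneficial add-ons are covered by letting $g$ be negative.

Let $v$ denote consumers' typical valuation. A market is \textit{linear} if for some $\delta\in[0,1)$,
\begin{equation}
g(s,\phi)=(1-\delta)s+\delta(v-\phi)
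\label{linear}
\end{equation}
and $D$ contains a point $(s_0,v-s_0)$. For example, suppose that a firm of type $\pi\in[0,1]$ has cost $c$, earns the add-on $\pi S$, and enters when $\phi-c+\pi S\geq0$. Let $\Delta=v-c>0$ and $P(\pi>y)=(1-y)^{\omega}$. Then (\ref{linear}) holds on $D=\{0<c-\phi<S\}$, with $\delta=\omega/(1+\omega)$ and $s=S-\omega\Delta$. The \textit{AS market} is the case $\omega=1$, where $\delta=\frac12$.\bigskip

\noindent\textit{Demand}

\noindent There are $K$ cognitive types, each of measure greater than one. Within each type, valuations have an atomless distribution on $[v-\varepsilon,v+\varepsilon]$. A consumer buys when his valuation exceeds the price plus his forecast of the add-on.

A type is a directed acyclic graph (DAG) whose nodes are the price, the add-on and some state variables. No link runs from the price or the add-on into a state variable. The DAG is \textit{perfect}: Any two parents of a node are linked. As in Spiegler (2016), the consumer's belief is $\prod_iP(x_i\mid x_{R(i)})$, where $R(i)$ is the set of parents of node $i$ and $P$ is the objective distribution. His forecast is the expected add-on given the price under this belief.

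I use the following standard facts (Cowell et al. (1999); see also Eliaz et al. (2021)). The maximal cliques of a perfect DAG can be arranged in a tree, such that the cliques containing any given node form a subtree. The subjective belief agrees with $P$ on every clique. Under this belief, the variables on the two sides of an edge of the tree are independent given the intersection of the two cliques that the edge joins.

The DAG's \textit{depth} is the smallest number of edges between a clique that contains the add-on and a clique that contains the price, over all such trees. Along a shortest path, each intersection consists of state variables. Let $P_j$ denote conditional expectation given the $j$th intersection, counting from the add-on. If $q(\theta)$ is the mean add-on in state $\theta$, the facts above imply that the forecast is
\[
E(Tq\mid\phi),\qquad T=P_d\cdots P_1
\]
A rational type has depth zero. A coarse type, who regards one set of state variables as the cause of both price and add-on, has depth one. The chain $\phi\leftarrow\theta_d\rightarrow\cdots\rightarrow\theta_1\rightarrow q$ has depth $d$.\bigskip

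\noindent\textit{Equilibrium}

\noindent An \textit{interior equilibrium} is a price function $h$ such that in every state, $(s(\theta),h(\theta))\in D$ and supply equals demand, where forecasts are computed from the distribution that $h$ induces. Denote
\[
q(\theta)=g(s(\theta),h(\theta)),\qquad w(\theta)=v-h(\theta)
\]
Thus, $q$ is the actual mean add-on, and $w$ is the add-on that would justify the price.

\subsection{Revelation and Attainable Outcomes}

Two states with the same price have the same demand, hence the same supply and the same fundamental. Therefore, when $s$ is one-to-one, as in AS, every interior equilibrium is fully revealing. From now on, ``equilibrium'' means a fully revealing interior equilibrium. Type $k$'s forecast is then $T_kq$. Since supply lies in $(0,1)$ and each type has measure above one, market clearing implies
\begin{equation}
\left|w-\min_kT_kq\right|\leq\varepsilon
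\label{clear}
\end{equation}

The map $(s,\phi)\mapsto(g(s,\phi),v-\phi)$ is continuous and one-to-one on $D$. By invariance of domain, it is a homeomorphism onto an open set $D'$. An \textit{outcome} is a compactly supported distribution of $(s,h)$ on $D$, or equivalently of $(q,w)$ on $D'$. Like AS, I focus on vanishing taste heterogeneity.

\begin{definition}
Fix $Q$, $g$ and $v$. An outcome is $(K,d)$-attainable if for every $\eta>0$, it can be coupled, with error surely below $\eta$, with the equilibrium outcome of a market that has $K$ types of depth at most $d$ and $\varepsilon<\eta$. When $d=\infty$, depth is unrestricted.
\end{definition}

The next lemma converts solutions of the limiting equation into exact equilibria. Proofs that are not given in the text are in the Appendix.

\begin{lemma}
\label{real}
Let $q$ be a bounded random variable on any probability space. Let each of $T_1,\dots,T_K$ be a product of at most $d<\infty$ conditional expectations, and let $w=\min_kT_kq$. If $(q,w)$ takes values in a compact subset of $D'$, its distribution is $(K,d)$-attainable.
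\end{lemma}

\subsection{Rational Expectations Benchmark}

When consumers are rational, $w=q$ in the $\varepsilon\rightarrow0$ limit. In a linear market this gives $q=s$, and so the rational-expectations price is $h^{\ast}=v-s$. With general types, the limit satisfies
\begin{equation}
q=(1-\delta)s+\delta\min_kT_kq
\label{bellman}
\end{equation}
For $\delta=\frac12$, this is the Bellman equation of AS. It has a unique solution, so none of the effects I find in linear markets is due to multiple equilibria. A buyer's expected loss is $q-w=(1-\delta)(h-h^{\ast})$. Hence, statements about overpricing are also statements about consumer harm.

\section{Analysis}

This section characterizes the attainable outcomes. I begin with a revelation principle: Each variable in a causal model can be replaced by the forecast that it induces, and the population can be replaced by one randomly drawn type.

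\begin{proposition}
\label{chain}
Let $1\leq d<\infty$. An outcome is $(K,d)$-attainable if and only if $(q,w)$ can be placed on a probability space together with an event $A$ and bounded random variables $f_0=q,f_1,\dots,f_d$, such that:\newline
$(i)$ $E(f_{j-1}\mid f_j)=f_j$ for $j=1,\dots,d$.\newline
$(ii)$ $P(A\mid q,w)=1/K$.\newline
$(iii)$ $f_d\geq w$, with equality on $A$.
\end{proposition}

Here $f_j$ is the type's forecast after $j$ steps of reasoning, and $A$ is the event that this type sets the price. All three conditions are linear in the joint distribution of the variables. The case $d=1$ characterizes markets with coarse consumers.

\subsection{What Causal Models Can Express}

Condition $(i)$ is weaker than the martingale property, because each step discards the previous conditioning variable. The next result shows how little it restricts beliefs when $d$ is large.

Let $\theta_0$ be a finite random variable with a full-support distribution $\mu_0$. Say that a transition matrix $\beta$ over its values is \textit{realizable} if $\theta_0$ can be supplemented with finitely many finite state variables, such that some chain DAG satisfies
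\[
Tx=\sum_{\theta_0'}\beta(\theta_0'\mid\theta_0)\,x(\theta_0')
\]
for every function $x$ of $\theta_0$. Since conditional expectations preserve means, a realizable matrix leaves $\mu_0$ invariant. This is the unbiasedness property that AS emphasize.

\begin{proposition}
\label{repr}
Every strictly positive transition matrix that leaves $\mu_0$ invariant is realizable.
\end{proposition}

Thus, up to closure, unbiasedness is the only restriction that perfect DAGs impose on forecasts, once the analyst cannot limit the variables that consumers attend to.

\subsection{Characterization Results}

For a bounded random variable $X$ and $t\in(0,1]$, let $\lo_X(t)$ and $\hi_X(t)$ be the means of the lowest and the highest $t$-fractions of its distribution.

\begin{proposition}
\label{major}
An outcome is $(K,\infty)$-attainable if and only if for every $t\in(0,1]$,
\begin{equation}
\lo_w(t)\geq\lo_q(t/K)\qquad\text{and}\qquad\hi_w(t)\leq\hi_q(t)
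\label{sandwich}
\end{equation}
\end{proposition}

To see where $t/K$ comes from, consider the $t$-fraction of states with the highest prices. The $K$ types share the task of setting these prices. A type who handles a fraction $t/K$ of all states can be no more optimistic in them than someone who identifies them with the best $t/K$-fraction of add-ons. The substance of the result is that this accounting is the only obstacle.

The conditions involve only the marginal distributions of $q$ and $w$. Therefore, the demand side has no implication for the correlation between prices and hidden charges. In particular, low prices need not signal high add-ons. The theory is nevertheless refutable, and the smallest $K$ that satisfies (\ref{sandwich}) measures the cognitive diversity that aggregate data reveal.

In a linear market, we can solve for the most distorted outcome. Let $F^{-1}$ be the quantile function of the fundamental, let $U$ be uniform on $(0,1)$, and define
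\[
w^{\circ}(u)=\sum_{j=1}^{\infty}(1-\delta)\delta^{j-1}F^{-1}(u/K^j)
\]

\begin{corollary}
\label{extreme}
In a linear market, every $(K,\infty)$-attainable outcome with $s\sim F$ satisfies $\lo_w\geq\lo_{w^{\circ}(U)}$ and $\hi_w\leq\hi_s$. The outcome $(F^{-1}(U),v-w^{\circ}(U))$ is attainable whenever its support lies in $D$, and then it maximizes the expected price. In the AS market with $2\Delta<\min S$, it is attainable and also maximizes expected social surplus.
\end{corollary}

\begin{proof}
Since $\lo$ is concave in the random variable, (\ref{linear}) and (\ref{sandwich}) give $\lo_w(t)\geq(1-\delta)\lo_s(t/K)+\delta\lo_w(t/K)$. Iterating yields the first bound. Since $\hi$ is convex, $\hi_w\leq(1-\delta)\hi_s+\delta\hi_w$, which is the second.

The function $q^{\circ}=(1-\delta)F^{-1}+\delta w^{\circ}$ is non-decreasing and satisfies $w^{\circ}(u)=q^{\circ}(u/K)\leq q^{\circ}(u)$. This implies (\ref{sandwich}). The first bound at $t=1$ shows that the expected price is maximal.

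In the AS market, $\Delta<\min s\leq w^{\circ}\leq F^{-1}$, so the outcome is interior. Social surplus is $\Delta Q=\Delta(S+\Delta-w)/S$. In any outcome we can write $s=F^{-1}(U)$, and then $1/S$ is a positive mixture of the indicators $\one\{U\leq t\}$. Since $E(w\one\{U\leq t\})\geq t\,\lo_w(t)\geq E(w^{\circ}(U)\one\{U\leq t\})$, the expectation $E(w/S)$ is minimized by $w^{\circ}$.\bigskip
\end{proof}

For instance, if $S$ is uniform on an interval of length $\ell$ above $2\Delta$, the largest expected overpricing in the AS market is $\ell(K-1)/(2K-1)$. Two models already deliver two thirds of what any number of models could.

\section{Market Fluctuations}

I now ask how much volatility consumers' models can add to the price. For $1<p<\infty$, let $\sigma_p(X)=\min_a\|X-a\|_p$, such that $\sigma_2$ is the standard deviation. For $a,b\in[0,1]$, define
\[
H(a,b)=a^{1/p}b^{1-1/p}+(1-a)^{1/p}(1-b)^{1-1/p}
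\]
By H\"older's inequality, $H\leq1$, with equality when $a=b$. Let
\begin{equation}
\Lambda_p(K,d)=K^{1/p}\max_{a_1,\dots,a_d\in[0,1]}\ \prod_{j=1}^{d+1}H(a_{j-1},a_j),\qquad a_0=\frac1K,\quad a_{d+1}=1
\label{Lambda}
\end{equation}
As $d$ grows, $\Lambda_p(K,d)$ increases to $K^{1/p}$. For $p=2$, it equals (\ref{cos}). In particular, $\Lambda_2(K,1)=(1+\sqrt K)/2$. These properties are verified in the Appendix.

\begin{proposition}
\label{vol}
Consider a linear market. Fix $K\geq2$, $1\leq d<\infty$ and $1<p<\infty$, and let $\Lambda=\Lambda_p(K,d)$.\medskip\newline
$(i)$ If $\delta\Lambda<1$, every $(K,d)$-attainable outcome satisfies
\[
\sigma_p(h)\leq\Gamma\,\sigma_p(h^{\ast}),\qquad\Gamma=\frac{(1-\delta)\Lambda}{1-\delta\Lambda}
\]
No smaller constant has this property. Moreover, $|Eh-Eh^{\ast}|\leq(1+\Gamma)\sigma_p(h^{\ast})$.\medskip\newline
$(ii)$ If $\delta\Lambda\geq1$, both $\sigma_p(h)/\sigma_p(h^{\ast})$ and $(Eh-Eh^{\ast})/\sigma_p(h^{\ast})$ are unbounded above over $(K,d)$-attainable outcomes.
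\end{proposition}

The upper bound rests on the following maximal inequality.

\begin{lemma}
\label{maximal}
Let $x_0$ and $Y$ be bounded and non-negative, and let $x_j=E(x_{j-1}\mid\mathcal F_j)$ for arbitrary $\sigma$-fields $\mathcal F_1,\dots,\mathcal F_d$. Suppose that $Y\leq x_d$ on an event $A$ with $P(A\mid x_0,Y)=1/K$. Then $\|Y\|_p\leq\Lambda_p(K,d)\|x_0\|_p$.
\end{lemma}

\begin{proof}
We may assume $Ex_0>0$. Let $a_j=E(x_j^p\one_A)/E(x_j^p)$, such that $a_0=1/K$. Applying H\"older's inequality separately on $A$ and on its complement,
\[
\|x_j\|_p^p=E(x_{j-1}x_j^{p-1})\leq H(a_{j-1},a_j)\,\|x_{j-1}\|_p\,\|x_j\|_p^{p-1}
\]
Hence $\|x_j\|_p\leq H(a_{j-1},a_j)\|x_{j-1}\|_p$. Finally, $E(Y^p)=KE(Y^p\one_A)\leq Ka_d\|x_d\|_p^p$, and $a_d^{1/p}=H(a_d,1)$.\bigskip
\end{proof}

Now draw a type uniformly and independently of the state, let $\mathcal F_j$ be generated by the type and by its $j$th conditioning variable, and let $A$ be the event that it is the first type to attain $\max_kT_k|X|$. The lemma gives
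\begin{equation}
\left\|\max_kT_k|X|\right\|_p\leq\Lambda\|X\|_p
\label{max}
\end{equation}
Combining (\ref{max}) with (\ref{clear}) and (\ref{linear}), for every constant $a$,
\begin{equation}
\|w-a\|_p\leq\Lambda\|q-a\|_p+\varepsilon\leq\Lambda\left[(1-\delta)\|s-a\|_p+\delta\|w-a\|_p\right]+\varepsilon
\label{loop}
\end{equation}
Choose $a$ to attain $\sigma_p(s)$ and let $\varepsilon\rightarrow0$. When $\delta\Lambda<1$, we obtain $\|w-a\|_p\leq\Gamma\sigma_p(s)$, which implies both inequalities in part $(i)$. The Appendix proves sharpness and part $(ii)$.

The two forces in (\ref{loop}) have simple roles. Competition selects the most optimistic forecast, which can magnify fluctuations in add-ons by the factor $\Lambda$. Firms' entry feeds a fraction $\delta$ of the resulting price movement back into add-ons, and hence into the data that consumers use. The threshold is the point at which this loop sustains itself.

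With one type, $\Lambda=1$, and the classical variance bound survives any misspecification in this class. With unrestricted depth, (\ref{loop}) holds with $\Lambda=K^{1/p}$, so the sharp volatility bound is the limit of $\Gamma$ as $d\rightarrow\infty$. The following table gives the sharp bound on the ratio of standard deviations in the AS market.
\[
\begin{array}{c|ccccccc}
\text{depth}\backslash K&1&2&3&4&6&8&9\\\hline
1&1&1.52&2.15&3&6.27&22.31&\infty\\
2&1&1.76&2.87&4.87&42.22&\infty&\infty\\
\infty&1&2.41&6.46&\infty&\infty&\infty&\infty
\end{array}
\]

\subsection{An Illustrative Example with Nine Types}

Consider the AS market. Let $y\in\{0,\dots,N\}$ and $J\in\{1,\dots,9\}$ be independent, where $J$ is uniform and $P(y)$ is proportional to $16^{-y}$. The state variables are $\theta_k=y+\one\{J=k\}$, and type $k$ is coarse and attends to $\theta_k$ alone. The fundamental is $s_0-\kappa$ when $y=N$, and $s_0$ otherwise, where $\kappa>0$ is small. Under rational expectations, the price moves only in the rare event $y=N$. Denote its probability by $\eta$.

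I claim that (\ref{bellman}) is solved by $q=s_0-\kappa4^{y-N}$. Take a state with $y<N$. Type $J$ pools it with the eight states at level $y+1$ that share the same value of $\theta_J$. The true state has weight $\frac23$ in this pool. Therefore, he expects the add-on to fall below $s_0$ by $\frac23+\frac13\cdot4=2$ times the true amount. The other types expect at most the true amount. When $y=N$, type $J$ identifies the state and is again the most optimistic. Hence
\[
w=s_0-2\kappa4^{y-N}\ \text{ for }y<N,\qquad w=s_0-\kappa\ \text{ for }y=N
\]
and $q=(s+w)/2$ in every state, as required.

Each level $y<N$ contributes $4\kappa^2\eta$ to $E(s_0-w)^2$, while $(E(s_0-w))^2\leq\frac{64}{9}\kappa^2\eta$. Thus, the variance of prices is at least $4N-7$ times its rational-expectations level. Moreover, the product is overpriced by at least $2\kappa\sqrt\eta$ in \textit{every} state with $y<N$. The rare event raises prices in the states that are pooled with it. This lowers actual add-ons in those states, which raises prices in the states that other types pool with them, and so on.

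\subsection{Rare Events}

The square root in the example is an instance of a general law. Consider the $(K,d)$-attainable outcomes in which $s$ is not constant, but equals some constant $s_0$ with probability at least $1-\eta$. Let $I(\eta)$ be the supremum of $(Eh-Eh^{\ast})/\|s-s_0\|_{\infty}$ over these outcomes.

\begin{proposition}
\label{rare}
Consider a linear market with $\delta K>1$, and let $1\leq d<\infty$. The equation $\delta\Lambda_p(K,d)=1$ has a unique root $p^{\ast}>1$, and
\[
\lim_{\eta\rightarrow0}\frac{\log I(\eta)}{\log\eta}=\frac{1}{p^{\ast}}
\]
\end{proposition}

Under rational expectations, the event moves the average price by at most $\eta$ times its size. Imperfect discernment can raise the impact to $\eta^{1/p^{\ast}+o(1)}$, and no further. As $d\rightarrow\infty$, the exponent tends to $\log(1/\delta)/\log K$. With sixteen deep models in the AS market, it approaches $\frac14$.

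\section{Beyond the Basic Market}

This section shows that the volatility bound does not depend on there being a few large types, on linearity, or on the consumer-market setting.

\subsection{Arbitrary Populations}

Allow any finite number of types, with any measures. The role of $K$ is then played by the number of consumers per buyer (or per non-buyer, if that is larger). Note that (\ref{Lambda}) and Lemma \ref{maximal} make sense for non-integer $K$.

\begin{proposition}
\label{pop}
Consider an equilibrium of a linear market in which all types have depth at most $d$. Suppose that in every state, buyers and non-buyers each make up at least a fraction $1/K$ of the population. If $\delta\Lambda<1$, then $\sigma_p(h)\leq\Gamma\sigma_p(h^{\ast})+\varepsilon/(1-\delta\Lambda)$.
\end{proposition}

\begin{proof}
Fix a constant $a$ and let $Y=(|w-a|-\varepsilon)^+$. A buyer's forecast is at most $w+\varepsilon$, and a non-buyer's forecast is at least $w-\varepsilon$. Hence, in each state, at least a fraction $1/K$ of consumers have a forecast at distance at least $Y$ from $a$. Draw a consumer independently of the state. Using extra randomization, select an event $A$ with $P(A\mid\theta)=1/K$ on which he belongs to this group. Lemma \ref{maximal}, with $x_0=|q-a|$, yields (\ref{loop}).
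\end{proof}

\subsection{Nonlinear Supply}

Suppose that $g$ is defined on $\mathbb{R}^2$, and measure the fundamental by the rational-expectations add-on, such that $g(s,v-s)=s$. Suppose that $g$ decreases in $\phi$ at a rate between $\delta_1$ and $\delta_2$, where $0\leq\delta_1\leq\delta_2<1$, and that $D$ contains a point $(s_0,v-s_0)$.

\begin{proposition}
\label{nonlin}
Fix $K$, $d$, $p$ and $\Lambda$ as in Proposition \ref{vol}. If $\delta_2\Lambda<1$, every $(K,d)$-attainable outcome satisfies $\sigma_p(h)\leq(1-\delta_1)\Lambda\,\sigma_p(h^{\ast})/(1-\delta_2\Lambda)$. If $\delta_1\Lambda\geq1$, the conclusion of Proposition \ref{vol}$(ii)$ holds.
\end{proposition}

\subsection{Asset Markets with Resale}

Let the state follow a Markov chain with transition matrix $\Pi$ and invariant distribution $\mu$. An asset pays the dividend $x(\theta)$, and traders are risk neutral, discount at the factor $\delta$ and cannot sell short. In the style of Eyster and Piccione (2013), its price $y$ solves $y=\delta\max_kT_k\Pi(y+x)$.

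Subtract a constant $a$ from $x$ and $\delta a/(1-\delta)$ from $y$, and apply (\ref{max}). Since $\Pi$ does not increase $L^p$ norms,
\[
\sigma_p(y)\leq\frac{\delta\Lambda}{1-\delta\Lambda}\,\sigma_p(x)\qquad\text{whenever }\delta\Lambda<1
\]
When $\Pi$ is the identity, $-(y+x)$ solves (\ref{bellman}) with $(1-\delta)s=-x$. Hence, the constructions behind Proposition \ref{vol} show that this bound is sharp, and that no bound holds when $\delta\Lambda\geq1$. With only two coarse theories, every variance bound of this form fails once $\delta\geq2/(1+\sqrt2)\approx0.83$.

\section{Related Literature}

The closest precedent is AS, to whom the market model and the Bellman equation are due. Their bounds on the mean and range of add-ons in terms of rational-expectations levels follow from (\ref{sandwich}) by setting $t=1$ and letting $t\rightarrow0$. The idea that optimists set prices goes back to Miller (1977) and Harrison and Kreps (1978). Eyster and Piccione (2013) and Steiner and Stewart (2015) study asset prices under coarse beliefs. Ellis et al. (2026) let traders select tree-shaped models by statistical fit, and study information aggregation in a Gaussian market.

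Eliaz et al. (2021) bound the false correlation that a single recursive linear model can generate. Their bound is a power of a cosine, and it tends to one as the model grows. I borrow their reduction of perfect DAGs to chains, and (\ref{cos}) has their geometry. Proposition \ref{repr} extends their insight about long chains from one correlation coefficient to entire transition matrices. Its proof passes through an independent point on the circle, a device from Brenier's (1989) construction of generalized flows. Related approximations by repeated averaging with an auxiliary system appear in thermodynamics (Czartowski et al. (2023)).

Maxima of conditional expectations with respect to unrelated $\sigma$-fields were studied by Dubins and Pitman (1980), and their joint distributions by Arieli et al. (2021). Cichomski and Os\k{e}kowski (2022) find the sharp $L^p$ inequality for a union of several filtrations. My extremal example, like theirs, places a power law on $K$ branches. Inequality (\ref{max}) concerns products of non-nested conditional expectations, and both its constant and its proof differ from theirs. The separation argument in Proposition \ref{major} is an instance of the linking property of polymatroids (see Frank (2011)).

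Characterizing outcomes across all specifications of an unobserved primitive follows Bergemann, Brooks and Morris (2015) and Bergemann, Heumann and Morris (2015), where the primitive is information and agents are rational. The spread of a rare event through overlapping partitions recalls Kajii and Morris (1997). In their work it travels through higher-order beliefs, whereas here it travels through the data that consumers fit.

\section{Conclusion}

Models that are unbiased on average impose exact limits on competitive prices. These limits depend on the number of models, their depth and the strength of adverse selection. The number of models is essential: Depth alone never generates excess volatility, while a moderate number of the simplest models can generate any amount of it.

I close with two comments on the scope of the results.\bigskip

\noindent\textit{Unrestricted variables}

\noindent The bounds hold for every specification of the state variables, and they are sharp when the specification is free to vary. The extremal markets use particular correlations and skewed shocks. An analyst who knows which variables consumers use may obtain tighter predictions. Proposition \ref{vol}$(ii)$ says that above the threshold, no volatility bound is available without such knowledge.\bigskip

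\noindent\textit{Interior equilibria and similar tastes}

\noindent As in AS, the characterizations concern interior equilibria as $\varepsilon\rightarrow0$. The upper bounds (\ref{loop}) and Proposition \ref{pop} hold for every $\varepsilon$, but I do not claim that they are sharp when taste heterogeneity is large.

\bigskip\bigskip

\noindent{\LARGE Appendix: Omitted Proofs}\bigskip

\noindent{\large Lemma \ref{real}}

\noindent\textit{Step 1: A finite state space.} Pad each $T_k$ with identity operators so that it has $d$ factors. Let $f_0^k=q$, and let $f_j^k$ be the result of applying the first $j$ factors. Then $E(f_{j-1}^k\mid f_j^k)=f_j^k$. Round $q$ and each $f_j^k$ down to a multiple of $\eta$, obtaining $\tilde q$ and $z_j^k$. These are the state variables. Type $k$ has the DAG $\phi\leftarrow z_d^k\rightarrow\cdots\rightarrow z_1^k\rightarrow q$, with operator $\tilde T_k$.

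Since $E(f_{j-1}^k\mid z_j^k)=E(f_j^k\mid z_j^k)$ is within $\eta$ of $f_j^k$, induction gives $|\tilde T_k\tilde q-T_kq|\leq(d+1)\eta$. Perturb $\tilde q$ by less than $\eta$ into a one-to-one function $q'$ of the state, and let $w'=\min_k\tilde T_kq'$. Then $(q',w')$ is within $(d+2)\eta$ of $(q,w)$ in each coordinate, and lies in $D'$ when $\eta$ is small.\medskip

\noindent\textit{Step 2: An exact equilibrium.} Write supply as a continuous function $\hat Q(q,w)$ on $D'$. Let $B(\theta)$ be the set of types that attain $w'(\theta)$, let $m(\theta)$ be their total measure, and let $\rho(\theta)=\hat Q(q'(\theta),w'(\theta))/m(\theta)$. Choose the types' measures such that $\rho(\theta)\neq\rho(\theta')$ whenever $B(\theta)\neq B(\theta')$. This excludes finitely many hyperplanes. If two states share both $B$ and $w'$, they have different $q'$, hence different fundamentals and different supply. Therefore, $(w',\rho)$ is one-to-one on $\Theta$.

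Let valuations be uniform, and hold forecasts at $\tilde T_kq'$. For small $\varepsilon$ and $|w-w'(\theta)|\leq\varepsilon$, only types in $B(\theta)$ buy at the price $v-w$. Their demand is $m(\theta)(w-w'(\theta)+\varepsilon)/2\varepsilon$. By the intermediate value theorem, it equals $\hat Q(q'(\theta),w)$ at some $w_\varepsilon(\theta)$ in this range, and
\[
w_\varepsilon=w'+\varepsilon(2\rho-1)+o(\varepsilon)
\]
Thus, $w_\varepsilon$ is one-to-one for small $\varepsilon$. Let $s(\theta)$ be the fundamental that corresponds to $(q'(\theta),w_\varepsilon(\theta))$. The price $v-w_\varepsilon$ reveals the state and induces the mean add-on $q'$. Hence, forecasts are indeed $\tilde T_kq'$, and the market clears.\footnote{In a linear market, $s$ can be made one-to-one, as AS require. In the $\varepsilon\rightarrow0$ limit, $(1-\delta)s$ is the image of $q'$ under one of finitely many matrices $I-\delta\beta$, with $\beta$ stochastic. These are invertible, so a generic $q'$ gives distinct values of $s$.} $\blacksquare$\bigskip

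\noindent{\large Proposition \ref{chain}}

\noindent\textit{Necessity.} In each approximating market, draw a type uniformly and independently of $\theta$. Let $f_j$ be the result of applying its first $j$ conditional expectations to $q$, and let $A$ be the event that it is the first type to attain $\min_kT_kq$. Then $(i)$ and $(ii)$ hold, and by (\ref{clear}), $(iii)$ holds up to $\varepsilon$. All variables are uniformly bounded, so the distribution of $(q,w,\one_A,f_1,\dots,f_d)$ converges along a subsequence. The conditions survive in the limit, because they can be written as
\[
E[(f_{j-1}-f_j)\psi(f_j)]=E[(\one_A-1/K)\psi'(q,w)]=E(w-f_d)^+=E[\one_A|f_d-w|]=0
\]
for all continuous $\psi$ and $\psi'$.\medskip

\noindent\textit{Sufficiency.} Draw $(q,w)$ and an independent uniform label $J\in\{1,\dots,K\}$. For each $k$, draw $(f_1^k,\dots,f_d^k)$ from the conditional distribution of $(f_1,\dots,f_d)$ given $(q,w,\one_A)$, with $\one\{J=k\}$ in place of $\one_A$. By $(ii)$, $(q,w,\one\{J=k\},f^k)$ has the same distribution as $(q,w,\one_A,f)$. Let $T_k$ condition successively on $f_1^k,\dots,f_d^k$. By $(i)$, $T_kq=f_d^k$, and by $(iii)$, $\min_kT_kq=w$. Apply Lemma \ref{real}. $\blacksquare$\bigskip

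\noindent{\large Proposition \ref{repr}}

\noindent I show that the realizable matrices form a convex, dense subset of the polytope of matrices that leave $\mu_0$ invariant. Such a subset contains the polytope's relative interior, which includes the strictly positive matrices. Any finite sequence of finite conditioning variables defines a chain DAG, since a variable that is used twice can be duplicated.\medskip

\noindent\textit{Convexity.} Take two realizing chains, and make them equally long by repeating variables. Draw their variables $z_j^0$ and $z_j^1$ on one space, independently given $\theta_0$, and add an independent coin $\zeta\in\{0,1\}$. Conditioning successively on $(\zeta,z_j^{\zeta})$, and finally on $\theta_0$, realizes the corresponding mixture.\medskip

\noindent\textit{Density.} Fix an invariant $\beta$. Identify $[0,1)$ with the circle, and let $\psi$ map consecutive intervals of lengths $\mu_0(\theta_0)$ to the values $\theta_0$. Draw $Y$ uniformly, draw $\theta_0$ from $\beta(\cdot\mid\psi(Y))$, and draw $X$ uniformly from $\psi^{-1}(\theta_0)$. By invariance, $\theta_0\sim\mu_0$ and $X$ is uniform.

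Let $V$ be independent and uniform on $[-\frac12,\frac12)$, and let $Z=X+V$ modulo one. Then $Z$ is uniform and independent of $(X,Y)$. Let $V'\in[-\frac12,\frac12)$ satisfy $Z+V'=Y$ modulo one. Then $V'$ is uniform and independent of $Z$. For $i=0,\dots,n$, define, modulo one,
\[
X_i=X+iV/n,\qquad X_{n+i}=Z+iV'/n
\]
Each increment $X_i-X_{i-1}$ is distributed as $V/n$ and is independent of $X_{i-1}$.

Condition $x(\theta_0)$ successively on $X_{2n}=Y,X_{2n-1},\dots,X_0=X$. The first step gives $(\beta x)(\psi(Y))$. Each later step convolves the current function with the distribution of $V/n$. The result is therefore $(\beta x)(\psi(X+\xi))$ averaged over $\xi$, where $\xi$ is a sum of $2n$ independent copies of $V/n$. Since $\xi$ has mean zero and variance $1/6n$, this converges in $L^1$ to $(\beta x)(\psi(X))=(\beta x)(\theta_0)$. A last conditioning on $\theta_0$ thus yields a matrix that tends to $\beta$.

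Finally, for fixed $n$, replace each $X_i$ by its cell in a fine dyadic partition. By martingale convergence, each conditional expectation converges strongly in $L^2$ as the partition is refined, and hence so does their product. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{major}}

\noindent Recall that $t\,\lo_X(t)$ and $t\,\hi_X(t)$ are the minimum and maximum of $E(yX)$ over weights $0\leq y\leq1$ with $Ey=t$. The former is convex in $t$. Conditional expectation weakly raises $\lo$ and lowers $\hi$, and changing $X$ by at most $\eta$ changes both by at most $\eta$.\medskip

\noindent\textit{Necessity.} By (\ref{clear}), it suffices to treat $w=\min_kT_kq$. Since $w\leq T_1q$, we have $\hi_w\leq\hi_q$. Partition the states into sets $A_k$ on which $w=T_kq$. For a weight $y$ with $Ey=t$, let $t_k=E(y\one_{A_k})$. By convexity,
\[
E(yw)=\sum_kE(y\one_{A_k}T_kq)\geq\sum_kt_k\,\lo_q(t_k)\geq t\,\lo_q(t/K)
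\]

\noindent\textit{Sufficiency.} Round $(q,w)$ to finitely-valued $(\tilde q,\tilde w)$ with error at most $\eta$. Let $\theta_0=(\tilde q,\tilde w,J)$, where $J$ is an independent uniform label in $\{1,\dots,K\}$. Fix $k$. Let $l=\tilde w-2\eta$, and let $u=\tilde w+2\eta$ on $\{J=k\}$ and $u=\infty$ elsewhere. For an event $C$ of probability $t>0$, (\ref{sandwich}) gives
\begin{equation}
E(l\one_C)\leq t\,\hi_{\tilde q}(t),\qquad E(u\one_C)\geq t\,\lo_{\tilde q}(t)\ \text{ if }C\subset\{J=k\}
\label{link}
\end{equation}
The second inequality holds because $C$ has probability $Kt$ given $J=k$, and $\tilde w$ is independent of $J$.

I claim that $l\leq\beta_k\tilde q\leq u$ for some invariant matrix $\beta_k$. Otherwise, we can strictly separate the compact convex set of vectors $\beta\tilde q$ from the box $[l,u]$. That is, there is a function $a$ of $\theta_0$, non-negative outside $\{J=k\}$, such that for every invariant $\beta$,
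\[
E(a\,\beta\tilde q)<E(a^+l)-E(a^-u)
\]
where $0\cdot\infty=0$. Let $\beta$ couple two copies $\theta_0,\theta_0'$ such that $a(\theta_0)$ and $\tilde q(\theta_0')$ are comonotone. For $r>0$, the integral of $\beta\tilde q$ over $\{a>r\}$ is $t\,\hi_{\tilde q}(t)$, and its integral over $\{a<-r\}$ is $t\,\lo_{\tilde q}(t)$, where $t$ is the probability of the respective event. Applying (\ref{link}) and integrating over $r$ contradicts the strict inequality.

It follows that $\min_k\beta_k\tilde q$ is within $2\eta$ of $\tilde w$. Approximate each $\beta_k$ by a realizable matrix, and draw the $K$ chains independently given $\theta_0$. This gives operators with $|\min_kT_k\tilde q-\tilde w|\leq3\eta$. Apply Lemma \ref{real} and let $\eta\rightarrow0$. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{vol}}

\noindent\textit{Step 1: The constant.} Replacing $a_j$ in (\ref{Lambda}) by $\max(a_0,\dots,a_j)$ weakly raises every factor. The reason is that $H(\cdot,b)$ is concave, with maximum value one at $b$. Hence, there is a non-decreasing maximizer. It satisfies $a_d<1$. Otherwise, replace the entries among $a_1,\dots,a_d$ that equal one by $1-\eta$. This gains a term of order $\eta^{1-1/p}$ and loses a term of order $\eta$.

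For $p=2$, write $a_j=\cos^2\alpha_j$ with $\alpha_j\in[0,\pi/2]$, such that $H(a_{j-1},a_j)=\cos(\alpha_{j-1}-\alpha_j)$. By concavity of $\log\cos$, equal steps are optimal, which gives (\ref{cos}). For any $p$, $\Lambda$ increases in $d$ because entries can be repeated. On compact subsets of $(0,1)^2$, $H(a,b)\geq1-C(a-b)^2$ for some constant $C$. Equal steps from $1/K$ to $1-\eta$ therefore show that $\Lambda\rightarrow K^{1/p}$ as $d\rightarrow\infty$.\medskip

\noindent\textit{Step 2: The models.} Take the maximizer from Step 1, and define
\[
t_j=\left(\frac{(K-1)a_j}{1-a_j}\right)^{1/p},\qquad1=t_0\leq t_1\leq\cdots\leq t_d=:\tau
\]
Let $x$ have density $px^{-p-1}$ on $[1,\infty)$, and let $J$ be an independent uniform label in $\{1,\dots,K\}$. Let $z_j^k=t_jx$ if $J=k$, and $z_j^k=x$ otherwise. Let $T_k$ condition successively on $z_1^k,\dots,z_d^k$, and write $MX=\max_kT_kX$.

By Bayes' rule, $P(J=k\mid z_j^k=z)$ is $t_j^p/(t_j^p+K-1)=a_j$ for $z\geq t_j$, and zero for $z<t_j$. Given $z_j^k=z$, the variable $z_{j-1}^k$ equals $zt_{j-1}/t_j$ if $J=k$, and $z$ otherwise. Thus, $z_{j-1}^k\leq z_j^k$, and $E(z_{j-1}^k\mid z_j^k)\geq\gamma_jz_j^k$, where
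\[
\gamma_j=a_j\frac{t_{j-1}}{t_j}+1-a_j=\left(\frac{1-a_j}{1-a_{j-1}}\right)^{1/p}H(a_{j-1},a_j)
\]
The product telescopes to $\tau\prod_{j=1}^d\gamma_j=\Lambda$.

Composing these conditional distributions, $T_k$ evaluates a function of $x$ by averaging it over a random point $x'$. On $\{J=k\}$, we have $z_d^k=\tau x$, so this point satisfies $x'\leq\tau x$ and has mean at least $\Lambda x$. Therefore, for every non-increasing $\chi\geq0$ with bounded support,
\begin{equation}
M\big(x\chi(x)\big)\geq\Lambda x\chi(\tau x)
\label{key}
\end{equation}

\noindent\textit{Step 3: The outcome.} For such a $\chi$, let
\[
X=x\chi(x),\qquad R=\frac{\big(X-\delta\Lambda x\chi(\tau x)\big)^+}{1-\delta}
\]
The map $X'\mapsto(1-\delta)R+\delta MX'$ is a monotone contraction on bounded random variables. Let $\hat X$ be its fixed point, and let $W=M\hat X$. By (\ref{key}), the map sends $X$ weakly above itself. Hence $\hat X\geq X$, and
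\begin{equation}
W\geq\Lambda x\chi(\tau x),\qquad EW\geq E(T_1X)=EX
\label{W}
\end{equation}
Set $s=s_0-\kappa R$, $q=s_0-\kappa\hat X$ and $w=s_0-\kappa W$. Then $w=\min_kT_kq$ and (\ref{linear}) holds. For small $\kappa>0$, Lemma \ref{real} shows that this outcome is attainable. In it, $Eh-Eh^{\ast}=\kappa E(W-R)$.

We may also add a new state of probability $1-\lambda$, which every conditioning variable identifies and in which $R=\hat X=W=0$. As $\lambda\rightarrow0$, the constants that attain $\sigma_p(R)$ and $\sigma_p(W)$ tend to zero. Hence, $\sigma_p(h)/\sigma_p(h^{\ast})$ tends to the original ratio $\|W\|_p/\|R\|_p$.\medskip

\noindent\textit{Step 4: The limit.} Take $\chi(x)=(1-\log x/L)^+$, and let $e=(\log\tau/L)\,x\one\{\log x<L\}$. Then $x\chi(\tau x)\geq X-e$. As $L\rightarrow\infty$,
\[
\|X\|_p=\left(\frac{pL}{p+1}\right)^{1/p}\rightarrow\infty,\qquad\|e\|_p=\frac{(pL)^{1/p}\log\tau}{L}\rightarrow0
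\]
Moreover, $W\geq\Lambda(X-e)$ and $(1-\delta)R\leq(1-\delta\Lambda)^+X+\delta\Lambda e$.

If $\delta\Lambda<1$, then $\liminf\|W\|_p/\|R\|_p\geq\Gamma$, which proves sharpness. If $\delta\Lambda\geq1$, then $\|R\|_p\rightarrow0$, while $\|W\|_p\rightarrow\infty$ and $EW\geq EX\rightarrow Ex>1$. Note that $R$ is not constant: It vanishes for large $x$, and $R=0$ would imply $\hat X=0$. Since $0<\sigma_p(R)\leq\|R\|_p$, both claims in part $(ii)$ follow. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{rare}}

\noindent By (\ref{key}) and Step 4 above, $\Lambda_p$ is the best constant in (\ref{max}). For $p'>p$ and $X\geq0$, Jensen's inequality gives $(MX)^{p'/p}\leq M(X^{p'/p})$. Hence $\Lambda_{p'}^{p'}\leq\Lambda_p^p$, and so $\Lambda_p$ is strictly decreasing in $p$ while it exceeds one. It is continuous in $p$ and at most $K^{1/p}$. It is also at least $K^{1/p}H(1/K,b)b^{1/p}$ for every $b\in(0,1)$, an expression that tends to $Kb$ as $p\downarrow1$. Since $1<1/\delta<K$, the root $p^{\ast}$ exists and is unique.

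For $p>p^{\ast}$, we have $\sigma_p(s)\leq\|s-s_0\|_{\infty}\eta^{1/p}$. Proposition \ref{vol}$(i)$ then gives $I(\eta)\leq(1+\Gamma)\eta^{1/p}$.

For $p=p^{\ast}$, use Step 3 above with $\chi(x)=\one\{x\leq N\}$ and $N=\tau\eta^{-1/p}$. Since $\delta\Lambda=1$, $R$ vanishes outside $\{N/\tau<x\leq N\}$, an event of probability at most $\eta$. Moreover, $R\leq N/(1-\delta)$. As $\eta\rightarrow0$, $ER\leq N\eta/(1-\delta)\rightarrow0$, while $EW\geq EX\rightarrow Ex>1$. Hence, for small $\eta$,
\[
I(\eta)\geq\frac{1-\delta}{N}=\frac{1-\delta}{\tau}\,\eta^{1/p^{\ast}}
\]
Taking logarithms in the two bounds and letting $p\downarrow p^{\ast}$ completes the proof. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{nonlin}}

\noindent In every state, $q=(1-\delta')s+\delta'w$ for some $\delta'\in[\delta_1,\delta_2]$. Hence $|q-a|\leq(1-\delta_1)|s-a|+\delta_2|w-a|$, and the bound follows as in (\ref{loop}).

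For the second claim, repeat Step 3 of the proof of Proposition \ref{vol}, with $R=(X-\delta_1\Lambda x\chi(\tau x))^+/(1-\delta_2)$ and the map
\[
X'\mapsto\frac{s_0-g(s_0-\kappa R,\ v-s_0+\kappa MX')}{\kappa}
\]
This map is a monotone contraction. Its value is $(1-\delta')R+\delta'MX'$ for some state-dependent $\delta'\in[\delta_1,\delta_2]$. Thus, it preserves the set $0\leq X'\leq\|R\|_{\infty}$, and on this set it is at least $(1-\delta_2)R+\delta_1MX'$. Its fixed point is therefore bounded independently of $\kappa$ and lies above $X$. Consequently, (\ref{W}) holds, and Step 4 applies with $\delta_1\Lambda\geq1$. $\blacksquare$\bigskip

\noindent{\LARGE References}\medskip

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Antler, Y. and R. Spiegler (2024), Competitive Markets with Imperfectly Discerning Consumers, arXiv:2409.14885.

Arieli, I., Y. Babichenko, F. Sandomirskiy and O. Tamuz (2021), Feasible Joint Posterior Beliefs, \textit{Journal of Political Economy} 129.

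Bergemann, D., B. Brooks and S. Morris (2015), The Limits of Price Discrimination, \textit{American Economic Review} 105.

Bergemann, D., T. Heumann and S. Morris (2015), Information and Volatility, \textit{Journal of Economic Theory} 158.

Brenier, Y. (1989), The Least Action Principle and the Related Concept of Generalized Flows for Incompressible Perfect Fluids, \textit{Journal of the American Mathematical Society} 2.

Cichomski, S. and A. Os\k{e}kowski (2022), Doob's Estimate for Coherent Random Variables and Maximal Operators on Trees, arXiv:2211.02434.

Cowell, R., A. P. Dawid, S. Lauritzen and D. Spiegelhalter (1999), \textit{Probabilistic Networks and Expert Systems}, Springer.

Czartowski, J., A. de Oliveira Junior and K. Korzekwa (2023), Thermal Recall: Memory-Assisted Markovian Thermal Processes, \textit{PRX Quantum} 4.

Dubins, L. and J. Pitman (1980), A Maximal Inequality for Skew Fields, \textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 52.

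Eliaz, K., R. Spiegler and Y. Weiss (2021), Cheating with Models, \textit{American Economic Review: Insights} 3.

Ellis, A., M. Piccione and S. Zhang (2026), Equilibrium Information Aggregation under Machine Learning, arXiv:2607.13670.

Eyster, E. and M. Piccione (2013), An Approach to Asset Pricing under Incomplete and Diverse Perceptions, \textit{Econometrica} 81.

Frank, A. (2011), \textit{Connections in Combinatorial Optimization}, Oxford University Press.

Harrison, J. M. and D. Kreps (1978), Speculative Investor Behavior in a Stock Market with Heterogeneous Expectations, \textit{Quarterly Journal of Economics} 92.

Kajii, A. and S. Morris (1997), The Robustness of Equilibria to Incomplete Information, \textit{Econometrica} 65.

LeRoy, S. and R. Porter (1981), The Present-Value Relation: Tests Based on Implied Variance Bounds, \textit{Econometrica} 49.

Miller, E. (1977), Risk, Uncertainty, and Divergence of Opinion, \textit{Journal of Finance} 32.

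Shiller, R. (1981), Do Stock Prices Move Too Much to Be Justified by Subsequent Changes in Dividends?, \textit{American Economic Review} 71.

Spiegler, R. (2016), Bayesian Networks and Boundedly Rational Expectations, \textit{Quarterly Journal of Economics} 131.

Steiner, J. and C. Stewart (2015), Price Distortions under Coarse Reasoning with Frequent Trade, \textit{Journal of Economic Theory} 159.

}

\end{document}
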